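\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{definition}[lemma]{DEFINITION}
\newtheorem{examples}[lemma]{EXAMPLES}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\kap}{cap}
\DeclareMathOperator{\dist}{dist}

\title{Unavoidable sets with small packing measure\\ or with prescribed bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed set is unavoidable for a Markov process if it is hit almost surely from every starting point. Hansen and Netuka found the Hausdorff measures which can vanish on such sets for Brownian motion and for isotropic and censored stable processes. We prove a stronger statement: an unavoidable set of $\phi$-packing measure zero exists if and only if $\int_0 d\phi/\kap<\infty$, where $\kap(r)$ is the capacity of a ball of radius $r$. In particular, harmonic measure in $\R^d$ can live on a set of packing dimension $d-2$. We also show that unavoidable disjoint bubbles can be selected from any list of radii $r_n\to0$ with $\sum\kap(r_n)=\infty$. Both results hold for Hunt processes with a local two-sided estimate for hitting balls, which includes all balayage spaces treated by Hansen and Netuka.

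For arbitrary L\'evy processes which do not hit points, started at almost every point, we obtain the exact condition on Hausdorff measures, the result on radii, and the smallest possible Hausdorff and packing dimensions. These are $d$ minus the packing dimension and $d$ minus the Hausdorff dimension of the range, respectively.
\end{abstract}

\section{Introduction}

We ask how small a closed set can be if a given Markov process hits it with probability one. Size will be measured by Hausdorff measures, by packing measures and, for unions of balls, by the list of radii.

We begin with classical potential theory. Let $U\ne\emptyset$ be a domain in $\R^d$, $d\ge2$, with nonpolar complement if $d=2$. A relatively closed set $A\subset U$ is \emph{unavoidable} if Brownian motion, from any point of $U$, almost surely reaches $A$ before leaving $U$. Equivalently, the harmonic measures satisfy $\mu_x^{U\setminus A}(A)=1$ for all $x\in U\setminus A$. Suppose that $A$ is a locally finite union of infinitely many pairwise disjoint balls $\ov B(z_n,r_n)$, the \emph{bubbles}, with $r_n\to0$ and $\sup r_n/\dist(z_n,U^c)<1$. Then $U\setminus A$ is called a \emph{champagne subdomain}. For small $r$, put $\kap(r):=r^{d-2}$ if $d\ge3$, and $\kap(r):=1/\log(1/r)$ if $d=2$.

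A \emph{measure function} is an increasing $\phi\colon(0,\infty)\to(0,\infty]$ with $\phi(0+)=0$. The Hausdorff measure $m_\phi$ is defined by the sums $\sum\phi(r_i)$ over coverings by small balls of radii $r_i$. The packing premeasure is
\[
p^0_\phi(E):=\lim_{\delta\to0}\sup\Bigl\{\sum\phi(r_i)\colon B(x_i,r_i)\text{ pairwise disjoint},\ x_i\in E,\ r_i<\delta\Bigr\},
\]
and the packing measure is $p_\phi(E):=\inf\{\sum_jp_\phi^0(E_j)\colon E\subset\bigcup_jE_j\}$. Hansen and Netuka proved the following (\cite[Theorem 3.2]{HN} and \cite[Theorem 1.1]{HN-ch}; see \cite{GG,Pres} for earlier results in the ball).

\begin{theorem}\label{old}
\begin{enumerate}
\item An unavoidable relatively closed set $A$ with $m_\phi(A)=0$ and $U\setminus A$ connected exists if and only if $\liminf_{t\to0}\phi(t)/\kap(t)=0$.
\item If $h>0$, $\liminf_{t\to0}h(t)=0$ and $\delta>0$, there is a champagne subdomain with unavoidable bubbles such that $\sum\kap(r_n)h(r_n)<\delta$.
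\end{enumerate}
\end{theorem}

Both statements leave the construction free to choose a sparse sequence of scales. Our first result controls all scales, and lets the radii be given in advance. The symbol $\int_0$ denotes an integral over a sufficiently small interval $(0,\ve)$.

\begin{theorem}\label{classical}
\begin{enumerate}
\item An unavoidable relatively closed set $A$ with $p_\phi(A)=0$ and $U\setminus A$ connected exists if and only if $\int_0\phi(t)\,t^{1-d}\,dt<\infty$.
\item Let $0<r_n\to0$. There is a champagne subdomain with unavoidable bubbles whose radii form a subsequence of $(r_n)$ if and only if $\sum\kap(r_n)=\infty$.
\end{enumerate}
\end{theorem}

The constructions in Theorem \ref{old} follow from this (see Lemma \ref{gauge} and Corollary \ref{liminf}). Moreover, harmonic measure can live on a set of \emph{packing} dimension $d-2$.

Our main results need neither scaling nor Euclidean geometry. Let $X$ be a locally compact space with countable base and a compatible metric $\rho$, and write $B(x,r):=\{\rho(x,\cdot)<r\}$, $\ov B(x,r):=\{\rho(x,\cdot)\le r\}$. Let $\mathfrak X=(X_t,P^x)$ be a Hunt process on $X$, and $T_A:=\inf\{t\ge0\colon X_t\in A\}$. A Borel set $A$ is \emph{unavoidable} if $P^x[T_A<\infty]=1$ for every $x$. Let $\kap\colon(0,\infty)\to(0,\infty)$ be increasing, with
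\begin{equation}\label{doubling}
\kap(0+)=0\quad\text{and}\quad\kap(2r)\le D\kap(r)\quad\text{for all }r>0.
\end{equation}
We consider the following assumptions.
\begin{itemize}
\item[(G1)] Excessive functions are lower semicontinuous, points are polar (never visited at a time $t>0$), and complements of compact sets are unavoidable.
\item[(G2)] For every compact $K$ there are $C\ge1$ and $\ve>0$ such that, for all $x,y\in K$ and $0<r\le\ve$,
\[
C^{-1}\frac{\kap(r)}{\kap(\rho(x,y)\vee r)}\le P^x[T_{B(y,r)}<\infty]\le C\,\frac{\kap(r)}{\kap(\rho(x,y)\vee r)}.
\]
\end{itemize}

\begin{theorem}\label{general}
Assume {\rm(G1)} and {\rm(G2)}, and let $\phi$ be a measure function.
\begin{enumerate}
\item A closed unavoidable set $A$ with $p_\phi(A)=0$ exists if and only if
\begin{equation}\label{test}
\int_0\frac{d\phi(t)}{\kap(t)}<\infty.
\end{equation}
\item A closed unavoidable set $A$ with $m_\phi(A)=0$ exists if and only if
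\begin{equation}\label{htest}
\liminf_{t\to0}\phi(t)/\kap(t)=0.
\end{equation}
\item Let $0<r_n\to0$ with $\sum\kap(r_n)=\infty$, and let $\chi>0$ be continuous on $X$. Then there are $I\subset\N$ and points $z_n$ with $r_n<\chi(z_n)$, $n\in I$, such that the balls $\ov B(z_n,r_n)$, $n\in I$, are compact, pairwise disjoint and locally finite, and their union is unavoidable.
\end{enumerate}
In {\rm(1)} and {\rm(2)}, the set $A$ can be chosen totally disconnected.
\end{theorem}

The balayage spaces of \cite[Section 5]{HN} satisfy (G1) and (G2), by Proposition \ref{green}. They include uniformly elliptic operators, sublaplacians, Riesz potentials and censored stable processes. In this generality \cite{HN} contains Theorem \ref{old}(2) under the stronger hypothesis $\lim_{t\to0}h(t)=0$. Hausdorff measures are treated there only in the classical, Riesz and censored cases, and packing measures are not considered.

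For L\'evy processes no estimate has to be assumed. Let $\mathfrak X$ be a non-constant L\'evy process on $\R^d$, $d\ge1$, and define $\kap$ as the mean volume of its sausage:
\begin{equation}\label{sausage}
\kap(r):=\int_{\R^d}P^0[T_{B(z,r)}<1]\,dz.
\end{equation}
We suppose that $\kap(0+)=0$, which only excludes processes hitting a set of points of positive Lebesgue measure with positive probability each. Call $A$ \emph{almost unavoidable} if $P^x[T_A<\infty]=1$ for Lebesgue almost every $x$.

\begin{theorem}\label{levy}
For every such L\'evy process the following holds.
\begin{enumerate}
\item A closed almost unavoidable set $A$ with $m_\phi(A)=0$ exists if and only if \eqref{htest} holds.
\item Theorem \ref{general}(3) holds with an almost unavoidable union. If $\mathfrak X$ is transient, the condition $\sum\kap(r_n)=\infty$ is also necessary.
\item For the existence of a closed almost unavoidable set $A$ with $p_\phi(A)=0$, condition \eqref{test} is sufficient and $\lim_{t\to0}\phi(t)/\kap(t)=0$ is necessary.
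\item Let $\mathcal R:=\{X_t\colon0\le t\le1\}$. Among closed almost unavoidable sets $A$,
\[
\min\dim_HA=d-\dim_P\mathcal R,\qquad\min\dim_PA=d-\dim_H\mathcal R,
\]
and one set attains both minima.
\end{enumerate}
If the resolvent is absolutely continuous, all sets can be chosen unavoidable.
\end{theorem}

The gap in (3) cannot be closed by a condition on the order of magnitude of $\kap$. Both of its ends occur as the exact criterion for processes with $\kap(r)\approx r$ (Examples \ref{ex}). We leave open whether ``almost'' can be dropped for singular resolvents. In Theorem \ref{general}(3) we claim only sufficiency, since (G2) gives no information at infinity.

Later work on unavoidable sets \cite{MV,MV2,H1,H2} decides, under Green function estimates, whether a \emph{given} set or a separated family of balls is unavoidable. The existence theorem for small bubbles recorded in \cite{H1} is that of \cite{HN}. It needs isotropy, a decay condition on the Green function, and $\lim h=0$. Sets of finite intrinsic Hausdorff measure are shown to be semipolar in \cite{HN-semi}. For the opposite question, how large the dimension of harmonic measure can be, see \cite{JW,Bou} and the recent bound $d-2/3$, $d\ge3$, in \cite{CS}.

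Several of our tools have well-known origins. Reducing the problem to a uniform local hitting probability is the strategy of \cite{HN}. Random placement of small obstacles goes back to covering problems \cite{Dv} and to Kac \cite{Kac}. Our second moment estimate on a tree is of the kind used in \cite{Ly,BPP}. For Newtonian and Riesz kernels, \eqref{test} corresponds to the classical criteria for Cantor sets and covering numbers \cite[\S IV]{Car}, and together with \cite[Proposition 3.1]{HN} these offer another route to Theorem \ref{classical}(1). Under (G2) alone there are no self-similar sets to work with. Their role is taken by Lemma \ref{spread}, which is in the spirit of the self-improvement of uniform fatness \cite{An,Le}.

Section \ref{s2} passes from local to global statements, and Section \ref{s3} contains two random constructions. They are applied in Sections \ref{s4}--\ref{s6}. Two auxiliary facts are proved in the Appendix.

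\section{Unavoidable sets}\label{s2}

In this section $\mathfrak X$ is any Hunt process on $X$, with lifetime $\zeta$. For a finite measure $\sigma$, let $\|\sigma\|$ be its mass and $P^\sigma:=\int P^x\,d\sigma(x)$. Let $\F_n$, $n\in\N$, be classes of compact sets with the following property.
\begin{itemize}
\item[(T)] For every compact $K$ there is $\kappa\in(0,1)$ such that, for every open $V\subset K$, every finite measure $\sigma\ne0$ carried by $V$, every $t>0$ and every $n$, some $F\in\F_n$ satisfies $F\subset V$ and $P^\sigma[T_F\le t]\ge\kappa\|\sigma\|$.
\end{itemize}

\begin{proposition}\label{global}
Let $\nu$ be a probability measure with $P^\nu[T_{X\setminus K}<\infty]=1$ for every compact $K$. Then there is a locally finite sequence of pairwise disjoint sets $F_j\in\F_{n_j}$ whose union $A$ satisfies
\begin{equation}\label{hitfar}
P^\nu[T_{A\setminus K}<\infty]=1\qquad\text{for every compact }K.
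\end{equation}
Each $n_j$ may be prescribed after $F_1,\dots,F_{j-1}$ have been chosen. If excessive functions are lower semicontinuous and $\nu$ has full support, then $A$ is unavoidable.
\end{proposition}

\begin{proof}
1. Let $V$ be open and relatively compact, let $\sigma$ be carried by $V$ with $\|\sigma\|\le1$, and let $\ve>0$. We find a finite disjoint union $G\subset V$ of sets from the given classes with $P^\sigma[T_G=\infty]<2\ve$.

Take $\kappa$ for $\ov V$ and choose $m$ with $(1-\kappa)^m<\ve$. Let $\tau:=T_{X\setminus V}\wedge\zeta$. By right continuity there is $t>0$ with $P^\sigma[\tau\le mt]<\ve$. Put $G_0:=\emptyset$. Given the compact set $G_j$, let $\Omega_j:=[\tau\wedge T_{G_j}>jt]$, and let $\sigma_j$ be the distribution of $X_{jt}$ on $\Omega_j$ under $P^\sigma$. It is carried by the open set $V\setminus G_j$. Apply (T) to this set and $\sigma_j$, and add the resulting $F$ to $G_j$ to obtain $G_{j+1}$ (add nothing if $\sigma_j=0$). By the Markov property, $P^\sigma(\Omega_{j+1})\le(1-\kappa)P^\sigma(\Omega_j)$. Hence $G:=G_m$ has the required property.

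2. Let $(K_i)$ be an exhaustion of $X$ by compact sets, each in the interior of the next. Suppose that compact sets $A_1,\dots,A_{i-1}$ have been chosen. The open set $W:=X\setminus(K_i\cup A_1\cup\dots\cup A_{i-1})$ is visited $P^\nu$-almost surely, and then also at a rational time. So there are a relatively compact open $V\subset W$ and a finite set $Q$ of times such that $S:=\inf\{u\in Q\colon X_u\in V\}$ is finite with probability greater than $1-1/i$. Step 1, applied to the distribution of $X_S$, gives $A_i\subset V$ with $P^\nu[T_{A_i}=\infty]<3/i$. The pieces of all the $A_i$ form the required sequence.

3. Let $u(x):=P^x[T_A<\infty]$ and $N:=\{u<1\}$. On $[t<\zeta]$ the path up to time $t$ is almost surely relatively compact in $X$, so by \eqref{hitfar} it visits $A$ after time $t$. Thus $P^\nu[X_t\in N]=0$ for every $t$. The excessive function $x\mapsto\int_0^\infty P^x[X_t\in N]\,dt$ therefore vanishes $\nu$-almost everywhere. Under the additional hypotheses it vanishes identically. For every $x$ and almost every $t$ we then have $u(x)\ge E^x[u(X_t);t<\zeta]=P^x[t<\zeta]$. Letting $t\to0$ gives $u=1$.
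\end{proof}

\section{Champagne subsets and sets of Cantor type}\label{s3}

Let $\kap$ satisfy \eqref{doubling}. Both constructions use a random point which is located in successively smaller steps. We write $\mathbb P$ and $\E$ for this auxiliary randomness, which is independent of $\mathfrak X$.

\begin{definition}\label{probe}
Let $M\ge2$ and $t>0$, let $\sigma$ be a probability measure on $X$, and let $\ov B(x,s)$ be compact. An \emph{$(M,t)$-probe for $\sigma$ in $\ov B(x,s)$} consists of an increasing function $q$ on $(0,s]$, radii $s=s_0>s_1>\cdots$, and a Markov chain $(Y_k)$, not necessarily homogeneous, with $Y_0=x$ and the following properties.
\begin{itemize}
\item[\rm(a)] The functions $q/\kap$ and $\kap/q$ are bounded, and $q(r)\le Mq(r/2)$.
\item[\rm(b)] The ratios $q(s_k)/q(s_{k+1})$ are bounded and at least $2$. Further, $s_{k+1}\le s_k/4$ and $\rho(Y_k,Y_{k+1})\le s_k/2$. Hence $Y:=\lim Y_k$ exists, and $\rho(Y_k,Y)\le2s_k/3$.
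\item[\rm(c)] For all $k\ge0$, $r\le s_k$, $y\in\ov B(x,s)$ and all values of $Y_k$,
\[
\E\bigl(P^y[T_{B(Y,r)}<t]\bigm|Y_k\bigr)\le M\,q(r)/q(s_k).
\]
\item[\rm(d)] For all $r\le s/8$, \ $\E\,P^\sigma[T_{B(Y,r)}<t]\ge M^{-1}q(r)/q(s)$.
\end{itemize}
\end{definition}

In the next two lemmas we fix such a probe and write $\mathbf P:=\mathbb P\otimes P^\sigma$, with expectation $\mathbf E$.

\begin{lemma}\label{bubbles}
Let $0<r_j\to0$, $\sum\kap(r_j)=\infty$, and $n\in\N$. There are finitely many pairwise disjoint balls $\ov B(z_j,r_j)\subset\ov B(x,s)$, with distinct indices $j\ge n$, whose union $F$ satisfies $P^\sigma[T_F\le t]\ge1/(16M^4)$.
\end{lemma}

\begin{proof}
Let $\beta:=1/(4M^3)$. By (a), there is a finite set $I$ of indices $j\ge n$ with $r_j\le s/8$ and
\[
\beta\le\sum\nolimits_{j\in I}q(r_j)/q(s)\le2\beta.
\]
Let $z_j$, $j\in I$, be independent copies of $Y$, and put $T_j:=T_{B(z_j,r_j)}$. Call $j$ \emph{good} if $\rho(z_i,z_j)>2r_i$ for all $i\in I\setminus\{j\}$ with $r_i\ge r_j$. The closed balls with good indices are pairwise disjoint subsets of $\ov B(x,s)$. Let $F$ be their union.

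If $\rho(z_i,z_j)\le2r_i$, then $P^{z_j}[T_{B(z_i,4r_i)}<t]=1$. Hence, given $z_j$ and the path of $\mathfrak X$, (c) and (a) bound the probability that $j$ is not good by $M\sum_iq(4r_i)/q(s)\le2\beta M^3=1/2$. The strong Markov property at $T_j$ and (c) give
\[
\sum\nolimits_{i\ne j}\mathbf P[T_j\le T_i<t]\le2\beta M\,\mathbf P[T_j<t]\le\tfrac18\,\mathbf P[T_j<t].
\]
We apply Bonferroni's inequality to the events $[j\text{ good},\,T_j<t]$, and then (d):
\[
\mathbf P[T_F<t]\ge\bigl(\tfrac12-\tfrac18\bigr)\sum\nolimits_j\mathbf P[T_j<t]\ge\frac{3\beta}{8M}>\frac1{16M^4}.
\]
So some realization of the centers has the required property.
\end{proof}

\begin{lemma}\label{cantor}
Let $\psi$ be a bounded measure function satisfying \eqref{test}. There is a totally disconnected compact set $F\subset\ov B(x,s)$ with $p^0_\psi(F)<\infty$ and $P^\sigma[T_F\le t]\ge1/(10M^2)$.
\end{lemma}

\begin{proof}
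1. \emph{The tree.} For $k\ge1$, let $b_k:=\psi(2s_{k-1})$. By (b) and (a), with a finite constant $c$,
\[
\sum_{k\ge1}\frac{b_k}{q(s_k)}\le c\int_{(0,2s]}\ \sum_{k\colon2s_k\ge u}\frac1{q(s_k)}\,d\psi(u)\le2c\int_{(0,2s]}\frac{d\psi(u)}{q(u/2)}<\infty.
\]
Choose $\Lambda\ge b_1$ with $\Lambda\ge q(s)\sum_kb_k/q(s_k)$. Let $N_0:=1$, and let $N_k$ be the least power of $2$ with $N_k\ge\Lambda/b_k$. Then $(N_k)$ is increasing, and
\begin{equation}\label{Nk}
b_k\le\frac{2\Lambda}{N_k},\qquad\sum_{k\ge0}\frac{q(s)}{N_k\,q(s_k)}\le2.
\end{equation}
Consider the rooted tree in which every vertex of level $k$ has $N_{k+1}/N_k$ children. Place the root at $x$. Given the positions $Y_v$ up to level $k$, place the children independently, each according to the $k$-th transition kernel of the chain started at its parent. Along every ray $\xi$ the positions converge to a point $Y_\xi$. The compact sets
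\[
E_n:=\bigcup\nolimits_{v\text{ of level }n}\ov B(Y_v,s_n)
\]
decrease, by (b). By K\"onig's lemma, their intersection $E$ is the set of all $Y_\xi$.

2. \emph{Packings.} Let $B(y_i,u_i)$ be pairwise disjoint, with $y_i\in E$ and $u_i\le2s$. Define $k_i\ge1$ by $2s_{k_i}<u_i\le2s_{k_i-1}$. Choose a ray ending at $y_i$, and let $v_i$ be its vertex of level $k_i$. Then $B(y_i,u_i)$ contains $Y_\xi$ for every ray $\xi$ through $v_i$. So no ray passes through two of the $v_i$, and $\sum_i1/N_{k_i}\le1$. By \eqref{Nk}, $\sum_i\psi(u_i)\le2\Lambda$. Thus $p_\psi^0(E)\le2\Lambda$ for every realization.

3. \emph{Hitting.} Fix $n$. For each vertex $v$ of level $n$, fix a ray $\xi(v)$ through $v$, and let $T_v$ be the entry time of $B(Y_{\xi(v)},s_n/8)\subset E_n$. Let $Z_n$ be the number of $v$ with $T_v<t$, and put $a_n:=q(s_n/8)/q(s)$. By (d), $\mathbf EZ_n\ge N_na_n/M$.

Suppose that the last common ancestor of $v\ne w$ has level $k$. Given the positions along $\xi(v)$, the point $Y_{\xi(w)}$ is the limit of the chain started from this ancestor at step $k$. The strong Markov property at $T_v$ and (c) yield
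\[
\mathbf P[T_v\le T_w<t]\le\mathbf P[T_v<t]\cdot Ma_n\,q(s)/q(s_k).
\]
For given $v$ and $k$ there are at most $N_n/N_k$ such $w$. Hence, by \eqref{Nk},
\[
\mathbf EZ_n^2\le(1+4MN_na_n)\,\mathbf EZ_n.
\]
By \eqref{Nk} and (a), $N_na_n\to\infty$. So the Cauchy--Schwarz inequality gives $\mathbf P[Z_n>0]\ge1/(5M^2)$ for large $n$.

By Fatou's lemma, some realization of the tree satisfies $\limsup_nP^\sigma[Z_n>0]\ge1/(5M^2)$. We fix it. Quasi-left continuity shows that $T_E\le t$ almost surely on $\bigcap_n[T_{E_n}\le t]$. Therefore $P^\sigma[T_E\le t]\ge1/(5M^2)$.

4. \emph{Disconnecting.} Let $\omega$ be the distribution of $X_{T_E}$ on $[T_E\le t]$. Choose a countable base of $X$ whose members have $\omega$-null boundaries. There is a compact $F\subset E$ which misses all these boundaries and has $\omega(F)\ge\|\omega\|/2$. It is totally disconnected, and $P^\sigma[T_F\le t]\ge\omega(F)$.
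\end{proof}

We say that $\mathfrak X$ has \emph{enough probes} if every compact $K$ admits an $M\ge2$ with the following property. For every open $V\subset K$, every finite measure $\sigma\ne0$ carried by $V$ and every $t>0$, there are finitely many pairwise disjoint balls $\ov B(x_i,s)\subset V$ and measures $\sigma_i\ne0$ such that
\[
\sum\sigma_i\le\sigma,\qquad\sum\|\sigma_i\|\ge\|\sigma\|/M,
\]
and each $\sigma_i/\|\sigma_i\|$ has an $(M,t)$-probe in $\ov B(x_i,s)$.

\begin{theorem}\label{exist}
Suppose that $\mathfrak X$ has enough probes, and let $\nu$ be as in Proposition \ref{global}. Then a closed set $A$ with $P^\nu[T_A<\infty]=1$ can be found in each of the following forms.
\begin{enumerate}
\item Given countably many measure functions $\phi_j$ satisfying \eqref{test} and $\phi_j'$ satisfying \eqref{htest}, the set $A$ is totally disconnected, $m_{\phi_j'}(A)=0$, and $p^0_{\phi_j}(A\cap K)=0$ for all $j$ and all compact $K$.
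\item Given $(r_n)$ and $\chi$ as in Theorem \ref{general}(3), the set $A$ is a union of balls as described there.
\end{enumerate}
If excessive functions are lower semicontinuous and $\nu$ has full support, then $A$ is unavoidable.
\end{theorem}

\begin{proof}
1. By Lemma \ref{gauge}, there is one bounded measure function $\psi$ satisfying \eqref{test} such that $p_\psi^0(F)<\infty$ implies $p^0_{\phi_j}(F)=m_{\phi'_j}(F)=0$ for all $j$. For every $n$, let $\F_n$ be the class of totally disconnected compact sets $F$ with $p_\psi^0(F)<\infty$. Applying Lemma \ref{cantor} in each ball $\ov B(x_i,s)$ and taking the union, we obtain (T) with $\kappa=1/(16M^5)$. Proposition \ref{global} finishes the proof.

2. Let $\F_n$ consist of the finite disjoint unions of compact balls $\ov B(z_j,r_j)$ with distinct indices $j\ge n$ and $r_j<\chi(z_j)$. Apply Lemma \ref{bubbles} to the balls $\ov B(x_i,s)$ in turn, always using new indices so large that $r_j<\min_K\chi$. This gives (T) with the same $\kappa$. In Proposition \ref{global} we take each $n_j$ larger than all indices used before.
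\end{proof}

\section{Application to balayage spaces}\label{s4}

In this section we assume (G1) and (G2) and prove Theorem \ref{general}. Let
\[
g:=1/\kap,\qquad g(0):=\infty,\qquad g_r(y,z):=g(\rho(y,z)\vee r).
\]
Then (G2) says that $P^y[T_{B(z,r)}<\infty]$ is locally comparable with $\kap(r)g_r(y,z)$. Since points are polar and paths are right continuous, $X$ has no isolated points.

Fix a compact $K\ne\emptyset$ and a compact neighborhood $K'$ of $K$. Let $C$ and $\ve$ be the constants of (G2) for $K'$. Decreasing $\ve$, we may assume that $K'$ has diameter greater than $2\ve$ and contains $B(x,2\ve)$ for every $x\in K$. The constants $c_i$ and $M_i$ below are positive and depend only on $C$ and $D$.

Let $\theta_0:=1/(2C^2D^4)$. For $a>0$, let $a^*$ be the largest number $2^{-i}a$, $i\in\N$, with $\kap(a^*)\le\theta_0\kap(a)$. Then
\begin{equation}\label{star}
\kap(a^*)\ge(\theta_0/D)\kap(a).
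\end{equation}

\begin{lemma}\label{shell}
Let $B(x,\ve)\subset K'$ and $a\le\ve$. There is a point $w$ with $8a^*<\rho(x,w)<a$. Moreover, the process started at $x$ hits $\{4a^*\le\rho(x,\cdot)\le2a\}$ with probability at least $1/(CD)$.
\end{lemma}

\begin{proof}
Let $a'>0$ be the supremum of $\rho(x,\cdot)$ on $B(x,a)$, and choose $w\in B(x,a)$ with $\delta:=\rho(x,w)>a'/2$. For $r:=a\wedge2\delta$ we have $B(x,r)=B(x,a)$. We apply (G2) to both descriptions of this ball, starting from a point of $K'\setminus B(x,\ve)$, and obtain
\[
\kap(a)\le C^2\kap(r)\le C^2D\kap(\delta).
\]
Hence $\kap(8a^*)\le D^3\theta_0\kap(a)<\kap(\delta)$, so $8a^*<\delta$. The shell contains $B(w,\delta/2)$, which by (G2) is hit from $x$ with probability at least $1/(CD)$.
\end{proof}

If we simply iterated equilibrium measures, a constant would be lost at every scale, and (c) would fail. The factor $1/2$ in the next lemma prevents this.

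\begin{lemma}\label{spread}
There are $M_1\ge1$ and $\theta\in(0,1/2]$, depending only on $C$ and $D$, with the following property. If $x\in K$, $s\le\ve$ and $\kap(r)\le\theta\kap(s)$, then $r\le s/4$, and there is a finitely supported probability measure $\mu$ on $B(x,s/2)$ such that, for all $y\in X$,
\begin{equation}\label{mu}
\int g_r(y,z)\,d\mu(z)\le M_1g(s),\qquad\mu(B(y,2r))\le\frac12\,\frac{\kap(r)}{\kap(s)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_0:=s$ and $a_{j+1}:=a_j^*$. Let $L\in\N$, to be chosen later, and assume that $3r\le a_L$. By Lemma \ref{shell} there is $w$ with $8a_1<\rho(x,w)<s$. We start the process at $w$ and put $S:=T_{B(x,a_1)}$. For $1\le j\le L$, let $S_j$ be the first time $u\ge S$ with
\[
4a_{j+1}\le\rho(X_S,X_u)\le2a_j,
\]
and $S_j:=\infty$ if there is none. By (G2) and \eqref{star}, $P^w[S<\infty]\ge\theta_0/(CD)$. So the strong Markov property and Lemma \ref{shell} give $P^w[S_j<\infty]\ge c_1$. The measure
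\[
\lambda:=\sum\nolimits_{j=1}^LP^w[X_{S_j}\in\cdot\,,\ S_j<\infty]
\]
is carried by $\ov B(x,3a_1)\subset B(x,s/2)$, and $\|\lambda\|\ge c_1L$.

Let $y\in\ov B(x,4a_1)$. Then $\rho(w,y)>a_1$, so (G2) and \eqref{star} yield
\begin{equation}\label{fromw}
P^w[T_{B(y,3r)}<\infty]\le c_2\kap(r)g(s).
\end{equation}
The lower bound in (G2) and the strong Markov property at $S_j$ now show that
\[
E^w[g_r(y,X_{S_j});S_j<\infty]\le Cg(r)\,P^w[T_{B(y,r)}<\infty]\le Cc_2\,g(s).
\]
The points $X_{S_j}$ have mutual distances at least $2a_L\ge6r$, so at most one of them lies in $B(y,3r)$. Hence $\lambda(B(y,3r))$ is bounded by the left side of \eqref{fromw}, with no factor $L$.

If $y\notin\ov B(x,4a_1)$, then $\lambda(B(y,3r))=0$, and $g_r(y,\cdot)\le g(a_1)\le(D/\theta_0)g(s)$ on $\ov B(x,3a_1)$. So $\lambda':=\lambda/\|\lambda\|$ satisfies, for all $y\in X$,
\[
\int g_r(y,z)\,d\lambda'(z)\le c_3g(s),\qquad\lambda'(B(y,3r))\le\frac{c_2}{c_1L}\,\frac{\kap(r)}{\kap(s)}.
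\]
Take $L:=\lceil2c_2/c_1\rceil$ and $\theta:=\frac12D^{-2}(\theta_0/D)^L$. By \eqref{star}, $\kap(r)\le\theta\kap(s)$ implies $\kap(3r)<\kap(a_L)$, and hence $3r\le a_L\le s/8$.

Finally, let $\mu$ be the image of $\lambda'$ under a Borel map of $\ov B(x,3a_1)$ onto a finite subset which moves points by less than $r$. This increases $g_r(y,\cdot)$ by a factor of at most $D$, and $\mu(B(y,2r))\le\lambda'(B(y,3r))$.
\end{proof}

\begin{proposition}\label{gprobes}
The process $\mathfrak X$ has enough probes, with $q=\kap$.
\end{proposition}

\begin{proof}
1. Let $s\le\ve$ and $\ov B(x,s)\subset K$. Put $s_0:=s$, and let $s_{k+1}$ be the largest number $2^{-i}s_k$ with $\kap(s_{k+1})\le\theta\kap(s_k)$. Let $Y_0:=x$. Given $Y_k$, choose $Y_{k+1}$ according to the measure of Lemma \ref{spread} for the point $Y_k$ and the radii $s_k$, $s_{k+1}$. The chain stays in $B(x,s)$, and (a) and (b) hold for any $M\ge D$.

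Fix $n$. For $k\le n$, let $\alpha_k$ be the supremum of $\kap(s_k)\,\E(g_{s_n}(y,Y)\mid Y_k)$ over all $y\in X$ and all values of $Y_k$. Then $\alpha_n\le1$. Let $k<n$. If $\rho(y,Y_{k+1})\ge2s_{k+1}$, then $\rho(y,Y)\ge\rho(y,Y_{k+1})/2$, and so $g_{s_n}(y,Y)\le Dg_{s_{k+1}}(y,Y_{k+1})$. By \eqref{mu}, the opposite event has conditional probability at most $\kap(s_{k+1})/(2\kap(s_k))$. Hence
\[
\alpha_k\le DM_1+\tfrac12\alpha_{k+1},
\]
and therefore $\alpha_k\le2DM_1$. Since $n$ is arbitrary, (G2) gives, with $M_2:=2CDM_1$,
\begin{equation}\label{upper}
\E\bigl(P^y[T_{B(Y,r)}<\infty]\bigm|Y_k\bigr)\le M_2\frac{\kap(r)}{\kap(s_k)}\qquad(y\in K,\ r\le s_k).
\end{equation}
This implies (c) for every $t$.

2. Fix $t>0$ and let $e_s(y):=P^y[X_u\in B(y,4s)\text{ for some }u\ge t]$. We have $P^y[X_t=y]=0$, and $P^z[T_{B(y,4s)}<\infty]\to0$ as $s\to0$ for each $z\ne y$, by (G2). Hence $e_s(y)\downarrow0$ as $s\downarrow0$.

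Let $y\in K\cap B(x,3s)$ and $r\le s/8$. Then $\ov B(x,s)\subset B(y,4s)$, and (G2) gives
\[
\E\,P^y[T_{B(Y,r)}<\infty]\ge(CD^2)^{-1}\kap(r)/\kap(s).
\]
The strong Markov property at the first visit to $\ov B(x,s)$ from time $t$ on, together with \eqref{upper}, gives
\[
\E\,P^y[t\le T_{B(Y,r)}<\infty]\le e_s(y)\,M_2\kap(r)/\kap(s).
\]
Put $M:=\max\{M_2,2CD^2\}$. Subtracting, we see that (d) holds for the point mass at $y$ whenever $e_s(y)\le1/(2CD^2M_2)$.

3. Let $\sigma\ne0$ be carried by an open set $V\subset K$. Let $V_s$ be the set of all $y$ with $\ov B(y,s)\subset V$ and $e_s(y)\le1/(2CD^2M_2)$. For small $s$ we have $\sigma(V_s)\ge\|\sigma\|/2$. Choose a maximal set of points $x_i\in V_s$ with mutual distances at least $3s$. It is finite, the balls $\ov B(x_i,s)$ are pairwise disjoint, and the balls $B(x_i,3s)$ cover $V_s$. Split the restriction of $\sigma$ to $V_s$ into measures $\sigma_i$ carried by $B(x_i,3s)$, and discard those which vanish.
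\end{proof}

\begin{proposition}\label{necessary}
Let $A$ be closed. Suppose that $m_\phi(A)=0$ and \eqref{htest} fails, or that $p_\phi(A)<\infty$ and \eqref{test} fails. Then $A\ne X$, and $P^x[T_A<\infty]=0$ for every $x\notin A$.
\end{proposition}

\begin{proof}
It suffices to show that $P^x[T_E<\infty]=0$ for compact $E\subset A$ and $x\notin E$. Indeed, the lower bound in (G2) then shows that $A$ contains no ball.

In the first case, $E$ can be covered by small balls $B(z_i,r_i)$ meeting $E$ with $\sum\kap(r_i)$ arbitrarily small. By (G2), each is hit from $x$ with probability at most a fixed multiple of $\kap(r_i)$.

In the second case, by countable subadditivity, we may assume that $E$ is the closure of a set with finite premeasure $p^0_\phi$. Taking maximal packings, we find $b<\infty$ such that, for all small $r$, the set $E$ is covered by at most $b/\phi(r)$ balls of radius $3r$. Let $\omega$ be the distribution of $X_{T_E}$ under $P^x$, and suppose that $\omega\ne0$. By the strong Markov property and (G2), there is a constant $C'$ such that, for $y\in E$ and small $r$,
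\[
\int g_r(z,y)\,d\omega(z)\le C'g(r)P^x[T_{B(y,r)}<\infty]\le C'^2g(\dist(x,E)).
\]
Letting $r\to0$, we see that $g\circ\rho$ is integrable with respect to $\pi:=\omega\otimes\omega$.

On the other hand, the covering and the Cauchy--Schwarz inequality give $\phi(r)\le b'\pi\{\rho<6r\}$ for small $r$, where $b':=b/\|\omega\|^2$. Fix a small $r_0$. If $u<r_0$ and $g(u)>\lambda$, then
\[
d\phi((0,u])\le\phi(2u)\le b'\pi\{g(\rho/12)>\lambda\}.
\]
So the right side bounds the $d\phi$-measure of $\{u<r_0\colon g(u)>\lambda\}$. Integration in $\lambda$ yields $\int_{(0,r_0)}g\,d\phi\le b'D^4\int g\circ\rho\,d\pi<\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Existence follows from Proposition \ref{gprobes} and Theorem \ref{exist}, with any probability measure $\nu$ of full support. Necessity in (1) and (2) is Proposition \ref{necessary}.
\end{proof}

We can now replace the limit in \cite[Theorem 5.5]{HN} by a lower limit.

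\begin{corollary}\label{liminf}
Let $h>0$, $\liminf_{t\to0}h(t)=0$ and $\delta>0$. Then there is an unavoidable family of balls as in Theorem \ref{general}(3) with $\sum\kap(r_n)h(r_n)<\delta$.
\end{corollary}

\begin{proof}
Choose $t_k\to0$ with $\kap(t_k)\le1$ and $h(t_k)<2^{-k-1}\delta$, $k\in\N$. Apply Theorem \ref{general}(3) to the sequence in which each $t_k$ is listed $\lceil1/\kap(t_k)\rceil$ times.
\end{proof}

\section{Harmonic measures living on small sets}\label{s5}

\begin{proof}[Proof of Theorem \ref{classical}]
Brownian motion on $X=U$ satisfies (G1) and (G2), by \cite[Examples 5.2]{HN} and Proposition \ref{green}. By Fubini's theorem, \eqref{test} is equivalent to $\int_0\phi(t)t^{1-d}\,dt<\infty$. A totally disconnected relatively closed set has topological dimension zero, so it does not disconnect a domain in $\R^d$, $d\ge2$ \cite[Chapter IV]{HW}. This proves (1).

For sufficiency in (2), take $\chi:=\min\{1,\dist(\cdot,U^c)/2\}$ in Theorem \ref{general}(3). Necessity is known: unavoidable bubbles of a champagne subdomain always satisfy $\sum\kap(r_n)=\infty$ (see the remarks following \cite[Theorem 1.1]{HN}).
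\end{proof}

\begin{corollary}
There is a relatively closed set $A\subset U$ such that $U\setminus A$ is connected, $\mu_x^{U\setminus A}(A)=1$ for every $x\in U\setminus A$, and $\dim_HA=\dim_PA=d-2$. Its compact subsets have upper Minkowski dimension at most $d-2$. If $d=2$, then $p_\phi(A)=0$ for $\phi(t)=(\log\frac1t)^{-1-\ve}$ and all $\ve>0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{exist}(1) to a measure function which equals $t^{d-2}(\log\frac1t)^{-1}(\log\log\frac1t)^{-2}$ near $0$. The bound $\dim_HA\ge d-2$ follows from Proposition \ref{necessary}.
\end{proof}

\section{Application to L\'evy processes}\label{s6}

Let $\mathfrak X$ be as in Theorem \ref{levy}. In this section $c$ denotes positive constants depending only on $d$, and $\approx$ means comparability up to such constants, except in the examples. We start with standard occupation estimates (cf.\ \cite{Pr}), keeping track of their uniformity in time. Fix $t>0$ and put
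\[
H(y,z,r):=P^y[T_{B(z,r)}<t],\qquad q(r):=\int H(0,z,r)\,dz,
\]
\[
\Gamma_t(A):=\int_0^tP^0[X_u\in A]\,du,\qquad\gamma(r):=\Gamma_t(B(0,r)).
\]

\begin{lemma}\label{occupation}
We have $q(r)\approx t\,r^d/\gamma(r)$ and $q(2r)\le cq(r)$. The mean value $\ov H$ of $H(y,\cdot,r)$ over a ball $B(w,a)$ satisfies
\[
\ov H\le c\,\frac{q(r)}{q(a)}\quad\text{if }r\le2a,\qquad
\ov H\ge c^{-1}\frac{q(r)}{q(a)}\quad\text{if }|w-y|+r\le\tfrac78a.
\]
\end{lemma}

\begin{proof}
The strong Markov property at $T_{B(z,r)}$ gives
\begin{equation}\label{occ}
\frac{\Gamma_t(B(z-y,r))}{\gamma(2r)}\le H(y,z,r)\le\frac{\Gamma_{2t}(B(z-y,2r))}{\gamma(r)}.
\end{equation}
So every ball of radius $r$ has $\Gamma_t$-measure at most $\gamma(2r)$. By the Markov property at time $t$, it has $\Gamma_{2t}$-measure at most $2\gamma(2r)$. Covering $B(0,2r)$ by balls of radius $r/2$, we get $\gamma(2r)\le c\gamma(r)$. Integration of \eqref{occ} over $z\in\R^d$ yields the first two claims.

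Now integrate \eqref{occ} over $z\in B(w,a)$. If $r\le2a$, the numerator on the right contributes at most $cr^d\,\Gamma_{2t}(B(w-y,5a))\le cr^d\gamma(a)$. If $|w-y|+r\le7a/8$, the numerator on the left contributes at least $c^{-1}r^d\,\Gamma_t(B(w-y,a-r))\ge c^{-1}r^d\gamma(a/8)$. Since $(r/a)^d\gamma(a)/\gamma(r)\approx q(r)/q(a)$, both estimates follow.
\end{proof}

The function $q$ equals $\kap$ for $t=1$, so $\kap$ satisfies \eqref{doubling}. Since $q(r)$ is increasing and subadditive in $t$, the functions $q$ and $\kap$ are comparable, with constants depending on $t$.

\begin{proposition}\label{lprobes}
The process $\mathfrak X$ has enough probes, with $M$ depending only on $d$.
\end{proposition}

\begin{proof}
Given $x$, $s$ and $t$, put $s_0:=s$. Let $s_{k+1}$ be the largest number $2^{-i}s_k$ with $i\ge2$ and $q(s_{k+1})\le q(s_k)/2$. Let $Y_k:=x+\xi_0+\dots+\xi_{k-1}$, where the $\xi_j$ are independent and uniformly distributed on $B(0,s_j/2)$. Then (a) and (b) hold.

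Given all increments except $\xi_k$, the point $Y$ is uniformly distributed on a ball of radius $s_k/2$. So Lemma \ref{occupation} yields (c). For $k=0$, the center $w$ of this ball satisfies $|w-x|\le s/6$. If $|y-x|<s/8$ and $r\le s/8$, then $|w-y|+r\le5s/12<\frac78\cdot\frac s2$. Hence (d) holds for every probability measure on $B(x,s/8)$.

Let $\sigma\ne0$ be carried by a bounded open set $V$. Choose $s$ such that $V_s:=\{y\colon\ov B(y,2s)\subset V\}$ carries at least half of its mass. By averaging, some translate of the lattice $3s\mathbb Z^d$ has the property that the balls $B(x,s/8)$ about its points capture a fraction at least $c^{-1}$ of $\sigma(V_s)$. Take as $\sigma_i$ the nonzero restrictions of $\sigma$ to the sets $V_s\cap B(x,s/8)$. The corresponding balls $\ov B(x,s)$ are pairwise disjoint subsets of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levy}]
A non-constant L\'evy process leaves every compact set. So the existence statements in (1)--(3) follow from Proposition \ref{lprobes} and Theorem \ref{exist}, with a Gaussian measure $\nu$. If the resolvent is absolutely continuous, excessive functions are lower semicontinuous \cite{Haw}, and the sets are unavoidable. It remains to prove the necessity statements and (4).

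1. By translation invariance, $\int P^x[T_{B(z,r)}<1]\,dx=\kap(r)$. Hence $m_{\kap}(A)=0$ implies that $P^x[T_A<1]=0$ for almost every $x$. Since Lebesgue measure is invariant for $\mathfrak X$, we then have $P^x[T_A<\infty]=0$ almost everywhere. If \eqref{htest} fails, this applies to every closed $A$ with $m_\phi(A)=0$.

2. Let $\mathfrak X$ be transient, so that $\Gamma_\infty$ is finite on bounded sets and $|X_u|\to\infty$. As in \eqref{occ}, with $t=1$,
\[
P^x[T_{B(z,2r)}<\infty]\,\gamma(2r)\le\Gamma_\infty(B(z-x,4r)).
\]
For $r\le1$, integration gives, uniformly in $z$,
\[
\int_{B(0,1)}P^x[T_{\ov B(z,r)}<\infty]\,dx\le c\,\Gamma_\infty(B(0,10))\kap(r).
\]
If $\sum\kap(r_n)<\infty$, then from almost every $x\in B(0,1)$ only finitely many of the balls are hit. However, by the invariance of Lebesgue measure, an almost unavoidable set is visited at arbitrarily large times from almost every $x$. This contradicts $|X_u|\to\infty$.

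3. Suppose that $p_\phi(A)=0$ and that $\phi(r)\ge\delta\kap(r)$ for some $\delta>0$ and arbitrarily small $r$. Given $\eta>0$, cover $A$ by sets $E_j$ with $p^0_\phi(E_j)<\eta_j$, where $\sum\eta_j<\eta$. For each $j$ take such a radius $r$ which is sufficiently small. A maximal $2r$-separated subset of $E_j$ then has $N\le\eta_j/\phi(r)$ points. The balls of radius $2r$ about them cover $E_j$, and $N\kap(2r)\le D\eta_j/\delta$. Thus $m_{\kap}(A)=0$, and step 1 applies.

4. Let $\beta_1$ and $\beta_2$ be the lower and the upper limit of $\log\kap(r)/\log r$ as $r\to0$. The function $r^\beta$ satisfies \eqref{htest} for $\beta>\beta_1$, but not for $\beta<\beta_1$. It satisfies \eqref{test} for $\beta>\beta_2$, whereas $\limsup r^\beta/\kap(r)>0$ for $\beta<\beta_2$. By (1) and (3), every closed almost unavoidable $A$ has $\dim_HA\ge\beta_1$ and $\dim_PA\ge\beta_2$. Theorem \ref{exist}(1), applied to rational exponents, gives one set with equality in both.

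Finally, with $t=1$, the theorems of Pruitt \cite{Pr} and Taylor \cite{Ta} state that almost surely
\[
\dim_H\mathcal R=\liminf_{r\to0}\frac{\log\gamma(r)}{\log r},\qquad\dim_P\mathcal R=\limsup_{r\to0}\frac{\log\gamma(r)}{\log r}.
\]
Since $\kap(r)\approx r^d/\gamma(r)$, we obtain $\beta_1=d-\dim_P\mathcal R$ and $\beta_2=d-\dim_H\mathcal R$.
\end{proof}

\begin{examples}\label{ex}{\rm
1. On $\R^2$, consider the isotropic Cauchy process and the space-time process $(u,C_u)$, where $(C_u)$ is the Cauchy process on the line. Both are transient and self-similar of index $1$, and both have absolutely continuous resolvents. By scaling, $\gamma(r)\approx r$ and hence $\kap(r)\approx r$ for small $r$.

The first process satisfies (G1) and (G2), so the exact criterion for packing measures is $\int_0\phi(t)t^{-2}\,dt<\infty$. For the second, the closed set $A=\N\times\R$ is unavoidable, and $p_\phi(A)=0$ as soon as $\phi(t)/t\to0$. By Theorem \ref{levy}(3), this is the exact criterion. The function $\phi(t)=t/\log(1/t)$ separates the two cases.

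2. For transient symmetric geometric stable processes, the Green function behaves like $r^{-d}\log^{-2}(1/r)$ near the origin \cite{SSV}. The decay condition needed in \cite[Theorem 6.8]{HN} fails, as noted in \cite{H1}. For a transient process, $\gamma(r)$ is comparable with $\Gamma_\infty(B(0,r))$ for small $r$, which here is of order $1/\log(1/r)$. So Theorem \ref{levy} applies with $\kap(r)\approx r^d\log(1/r)$. The threshold is therefore not the reciprocal of the Green function.
}\end{examples}

\section{Appendix}

\subsection{Green functions and hitting estimates}

The setting of \cite[Section 5]{HN} is a balayage space $(X,\mathcal W)$ in the sense of \cite{BH}, with polar points and with $1$ harmonic. For an associated Hunt process, $\mathcal W$ is the cone of excessive functions, and the reduced function $R_1^A(x)$ equals $P^x[T_A<\infty]$. The following is assumed there.
\begin{itemize}
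\item[(i)] There is a lower semicontinuous function $G>0$ on $X\times X$, finite and continuous off the diagonal. Each $G(\cdot,y)$ is a potential with superharmonic support $\{y\}$. Each continuous real potential has the form $G\mu=\int G(\cdot,y)\,d\mu(y)$, and then $\mu$ is carried by its superharmonic support.
\item[(ii)] The function $\kap$ is continuous, strictly increasing and doubling on some interval $(0,\rho_0]$, with $\kap(0+)=0$. For some $c\ge1$, every compact $K$ admits $\ve>0$ such that $c^{-1}\le G(x,y)\kap(\rho(x,y))\le c$ for $x\in K$ and $0<\rho(x,y)<\ve$.
\item[(iii)] Every compact $K$ admits $a,\ve>0$ such that $R_1^{B(y,r)\setminus\ov B(y,r/2)}(y)\ge a$ for $y\in K$ and $r<\ve$.
\end{itemize}
We extend $\kap$ by a constant beyond $\rho_0$, so that \eqref{doubling} holds.

\begin{proposition}\label{green}
These assumptions imply {\rm(G1)} and {\rm(G2)}.
\end{proposition}

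\begin{proof}
Functions in $\mathcal W$ are lower semicontinuous, and complements of compact sets are unavoidable by \cite[Lemma 2.2]{HN}. This gives (G1).

Let $K'$ be a compact neighborhood of $K$, and let $g:=1/\kap$. By (i) and (ii), $b^{-1}g\circ\rho\le G\le b\,g\circ\rho$ on $K'\times K'$ for some $b\ge1$. (Both sides are infinite on the diagonal, because $G(\cdot,y)$ is finely continuous and $\{y\}$ is polar.) Let $x,y\in K$, and let $r$ be small. Since $G(\cdot,y)\ge b^{-1}g(r)$ on $B(y,r)$, we have $R_1^{B(y,r)}\le\min\{1,b\kap(r)G(\cdot,y)\}$. This is the upper bound.

For the lower bound we argue as in the proof of \cite[Theorem 5.3]{HN}. By (iii), there is a continuous function $f$ with $0\le f\le1$ and compact support in $B(y,r)\setminus\ov B(y,r/2)$ whose reduced function satisfies $R_f(y)\ge a/2$. It is a continuous potential, so $R_f=G\mu$ with $\mu$ carried by the support of $f$. Thus $a/2\le b\,g(r/2)\|\mu\|$, and
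\[
R_1^{B(y,r)}(x)\ge G\mu(x)\ge b^{-1}\|\mu\|\,g(\rho(x,y)+r)\ge\frac a{2b^2D^2}\,\frac{\kap(r)}{\kap(\rho(x,y)\vee r)}.\qedhere
\]
\end{proof}

\subsection{Measure functions}

\begin{lemma}\label{gauge}
Let $\kap$ satisfy \eqref{doubling}.
\begin{enumerate}
\item If $\phi$ satisfies \eqref{htest}, there is a measure function $\tilde\phi$ satisfying \eqref{test} such that $p^0_{\tilde\phi}(E)=0$ implies $m_\phi(E)=0$.
\item If $\phi_1,\phi_2,\dots$ satisfy \eqref{test}, there is a bounded measure function $\psi$ satisfying \eqref{test} such that $p^0_\psi(E)<\infty$ implies $p^0_{\phi_j}(E)=0$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $t_i\downarrow0$ with $\sum\phi(t_i)/\kap(t_i)<\infty$, and let $\tilde\phi(r):=\sum_{i\colon t_i\le2r}\phi(t_i)$. Then $\int d\tilde\phi/\kap=\sum\phi(t_i)/\kap(t_i/2)<\infty$. Suppose that $p^0_{\tilde\phi}(E)=0$, and take a maximal $t_i$-separated subset of $E$, with $N_i$ points. The balls of radius $t_i/2$ about these points are disjoint, and those of radius $t_i$ cover $E$. Since $N_i\phi(t_i)\le N_i\tilde\phi(t_i/2)\to0$, we get $m_\phi(E)=0$.

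2. We may replace each $\phi_j$ by its right continuous version. For $i,j\in\N$, choose $\ve_{ij}>0$ such that both $\phi_j(\ve_{ij})$ and $\int_{(0,\ve_{ij}]}d\phi_j/\kap$ are less than $2^{-i-j}$. Then $\psi(r):=\sum_{i,j}\phi_j(r\wedge\ve_{ij})$ is a bounded measure function with $\int d\psi/\kap\le1$. For all $i$ and $j$ we have $\psi\ge i\phi_j$ near $0$, which proves the claim.
\end{proof}

\end{document}
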